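\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\title[Square-integrable forms and Chow varieties]{Square-integrable forms and Chow varieties of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_d$ be the Chow variety of curves of degree $d$ in $\PP^3$.
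Chen and Hu proved that, for $d\geq13$, the algebraically trivial classes in $\CH_{4d-37}(X_d)$
span a rational vector space of uncountable dimension,
and that the Hodge types $(4d,4d-37)$ and $(4d-37,4d)$ occur in $H^{8d-37}(X_d,\Q)$.
We give a shorter proof of both theorems in the same range.
The required canonical form on the universal Picard variety in genus $10$ is written down directly, in all degrees at once,
and it extends over the boundary because it is square integrable.
Moduli of pointed curves, the analysis of their singularities, and traces between Picard torsors are not needed.
Both theorems then follow from the nonvanishing of one integral.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Varieties are reduced and may have several components, of different dimensions.
We write $\CH_q(X)$ for the Chow group of $q$-dimensional cycles~\cite{Fulton},
$\CH_q(X)_{\mathrm{alg}}$ for its subgroup of algebraically trivial classes,
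and a subscript $\Q$ for the tensor product with $\Q$.
Singular cohomology carries Deligne's mixed Hodge structure, with filtrations $W_\bullet$ and $F^\bullet$.
A property holds for a very general point of an irreducible variety
if the exceptions lie in countably many proper closed subsets.

Let $C_{p,d}(\PP^n)$ be the Chow variety of effective $p$-cycles of degree $d$ in $\PP^n$.
It was conjectured that its Chow groups agree with its even homology groups and that its odd Betti numbers are zero;
see \cite[Conj.~4.9]{Hu} and \cite[Sec.~1]{ChenHuChow}.
Chen and Hu~\cite{ChenHu} recently found that space curves give counterexamples. Put
$$
X_d=C_{1,d}(\PP^3),\qquad q_d=4d-37,\qquad k_d=8d-37.
$$
The purpose of this paper is to give a simpler proof of their two main theorems.
The first is about cycles on $X_d$.

\begin{theorem}[{\cite[Thm.~1.1]{ChenHu}}]\label{thm:chow}
Let $d\geq13$. There is an algebraic family $(F_b)_{b\in B^\circ}$ of effective, mutually algebraically equivalent
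$q_d$-cycles on $X_d$, with $B^\circ$ irreducible, that has the following properties.
\begin{enumerate}
\item The classes $[F_b]$ form an uncountable subset of $\CH_{q_d}(X_d)_\Q$.
\item Given any $b_0\in B^\circ(\C)$, the class $[F_b]-[F_{b_0}]$ is nonzero in $\CH_{q_d}(X_d)_\Q$ for very general $b$.
It therefore has infinite order in $\CH_{q_d}(X_d)_{\mathrm{alg}}$.
\item The differences $[F_b]-[F_{b_0}]$ span a subspace of uncountable dimension in $\CH_{q_d}(X_d)_{\mathrm{alg}}\otimes\Q$.
\end{enumerate}
\end{theorem}

The second is about cohomology in odd degree.

\begin{theorem}[{\cite[Thm.~1.2]{ChenHu}}]\label{thm:odd}
Let $d\geq13$. The Hodge structure $\Gr^W_{k_d}H^{k_d}(X_d,\Q)$ has nonzero summands
of types $(4d,4d-37)$ and $(4d-37,4d)$. Hence
$b_{k_d}(X_d)=\operatorname{rank}H_{k_d}(X_d,\Z)\geq2$.
\end{theorem}

We keep the plan of \cite{ChenHu}.
One component of $X_d$ dominates the degree-$d$ universal Picard variety of curves of genus $10$,
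and a smooth projective model of the latter has a nonzero canonical form.
The main work lies in producing this form.
Chen and Hu start on $\Mbar_{10,10}$, where they combine Logan's divisor with the divisor of curves on $K3$ surfaces.
They determine the character by which $\mathfrak{S}_{10}$ acts on the resulting form,
and extend the form to a resolution of the quotient by a theorem of Farkas and Verra~\cite{FarkasVerra},
which rests on the Reid--Tai criterion.
This settles Picard degree $10$. A trace and a pullback between Picard torsors then give the other degrees.

We replace all of these steps by an elementary estimate (Proposition~\ref{prop:L2}).
A section of $14\lambda-2\delta$ on $\Mbar_g$ defines a top form on the universal Picard variety of every degree.
The integral of its square over a Picard fibre does not depend on the degree,
and grows at most like a power of a logarithm as the curve acquires nodes.
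So the form is square integrable, and extends to any smooth compactification.
From the divisor theory of moduli spaces we use only three facts about the unpointed stack $\Mbar_{10}$:
its Picard group, its canonical class, and the class of the $K3$ divisor.
All three are also used in \cite{ChenHu}; they are stated in Section~\ref{sec:ten}.

The rest of the argument is shortened as well.
Both theorems are deduced from the integral~\eqref{eq:integral} on a smooth variety,
without parameter spaces for rational equivalences.
The component of $X_d$ is obtained from Hironaka's lemma,
in place of the descent of spaces of embeddings and Rydh's comparison of the Hilbert and Chow schemes.
No statement of \cite{ChenHu} is assumed.

The tools are not new.
The choice of the component, and the observation that an extremal Hodge type on a component is visible on the whole variety,
are due to Chen and Hu.
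Square integrability is a classical test for extending canonical forms.
Freitag~\cite{Freitag} applied it to Siegel modular varieties,
and Ma~\cite{Ma} applied it to Kuga varieties by integrating along the abelian fibres, as we do here.
Logarithmic estimates for such fibre integrals are familiar from Fujita's work~\cite{Fujita}.
The class $14\lambda-2\delta$ already governs the computations of the Kodaira dimension of universal Jacobians
in \cite{FarkasVerra,BFV,CMKV}, where forms are extended by studying the singularities of a modular compactification.
Lemma~\ref{lem:generic} is a version of the generic point argument of Bloch and Srinivas~\cite{Bloch,BlochSrinivas}.

Section~\ref{sec:general} treats a component of an arbitrary projective variety.
The canonical form is constructed in Section~\ref{sec:picard} and the component of $X_d$ in Section~\ref{sec:component}.
Section~\ref{sec:proofs} combines them.

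\section{Components and their fibre cycles}\label{sec:general}

In this section $V$ is an irreducible component, of dimension $N$, of a projective variety $X$.
We assume given a dominant rational map $V\dashrightarrow B$ to a smooth connected projective variety of dimension $m>0$,
and a nonzero form $\eta\in H^0(B,\Omega_B^m)$. Put $q=N-m$.

Resolving the graph gives a smooth connected projective variety $Y$, a surjective morphism $f\colon Y\to B$,
and a morphism $j\colon Y\to X$ that is birational onto $V$.
Choose a dense open subset of $V$ that misses the other components of $X$ and over which $j$ is an isomorphism,
and let $U\subset Y$ be its full preimage. Then $j$ identifies $U$ with an open subset of $X$.

Fix a K\"ahler form $\kappa$ on $Y$ and consider the closed form
$$
\alpha=f^*\eta\wedge\kappa^{q},
$$
of type $(N,q)$. Up to a nonzero constant, $\alpha\wedge f^*\overline\eta$ equals $\|f^*\eta\|_\kappa^2\,\kappa^N$.
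Since $f$ is generically smooth, $f^*\eta\neq0$, and so
\begin{equation}\label{eq:integral}
\int_Y\alpha\wedge f^*\overline\eta\neq0.
\end{equation}

\subsection{The extremal Hodge type}

\begin{proposition}\label{prop:hodge}
For $k=N+q$, the types $(N,q)$ and $(q,N)$ occur in $\Gr^W_kH^k(X,\Q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:integral}, the class $[\alpha]\in H^{N,q}(Y)$ is nonzero.
The projective variety $E=Y\setminus U$ has dimension less than $N$,
so $F^NH^k(E,\C)=0$ by \cite[Thm.~8.2.4]{Deligne}.
Thus $[\alpha]$ restricts to zero on $E$, and it comes from $H^k_c(U,\C)$.
As $U$ is open in $X$ too, the map $H^k_c(U)\to H^k(Y)$ factors as
$$
H^k_c(U)\longrightarrow H^k(X)\xrightarrow{\ j^*\ }H^k(Y).
$$
Hence the image of $j^*$ contains $[\alpha]$ and its complex conjugate.
This image is a pure quotient of $H^k(X)$ of weight $k$, and therefore a quotient of $\Gr^W_kH^k(X)$.
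\end{proof}

\subsection{Rational equivalence of fibres}

Let $B^\circ\subset B$ be a dense open subset over which $f$ is smooth.
For $b\in B^\circ(\C)$ put $Y_b=f^{-1}(b)$ and $F_b=j_*[Y_b]$.
The $F_b$ form an algebraic family of effective $q$-cycles on $X$.
They are algebraically equivalent because $B^\circ$ is smooth and connected \cite[Sec.~10.3]{Fulton}.

We recall that extending the ground field of a variety from $K$ to a larger field is injective on rational Chow groups
(compare \cite[Appendix to Lecture~1]{Bloch}).
Indeed, in characteristic zero a rational equivalence over the larger field spreads out over a smooth $K$-variety.
Restricting to a closed point and pushing forward to $K$ shows that a positive multiple of the original class is zero.

\begin{lemma}\label{lem:generic}
Let $U'\subset Y$ be a dense open subset. Then $[Y_b\cap U']\neq0$ in $\CH_q(U')_\Q$ for very general $b\in B^\circ$.
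\end{lemma}

\begin{proof}
Choose models of $Y$, $B$, $f$ and $U'$ over a countable algebraically closed field $K_0\subset\C$,
and let $K$ be the function field of the model of $B$.
Let $b$ avoid the countably many proper closed subsets of $B$ defined over $K_0$.
Evaluation at $b$ is then a $K_0$-embedding $K\hookrightarrow\C$.
Let $\Gamma\subset B\times Y$ be the graph of $f$.
The generic fibre of $\Gamma\cap(B\times U')\to B$ is a $q$-cycle on $U'_K$,
and its base change along this embedding is $[Y_b\cap U']$.

Suppose that $[Y_b\cap U']=0$ in $\CH_q(U')_\Q$. Then the generic fibre is zero in $\CH_q(U'_K)_\Q$.
Spreading out, we find a proper closed subset $D\subset B$ such that $[\Gamma]$ restricts to zero in
$\CH_N((B\setminus D)\times U')_\Q$. By the localization sequence,
$$
[\Gamma]=\sum_i n_i[W_i]\quad\text{in }\CH_N(B\times Y)_\Q,
$$
where each subvariety $W_i$ lies in $D\times Y$ or in $B\times(Y\setminus U')$.

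Integrate the closed form $p_Y^*\alpha\wedge p_B^*\overline\eta$ over both sides, where $p_Y$ and $p_B$ are the projections.
Rationally equivalent cycles are homologous, so the results agree.
On the left we obtain \eqref{eq:integral}.
On the right the form vanishes on the smooth locus of every $W_i$.
In the first case this is because $\overline\eta$ has type $(0,m)$ and $\dim D<m$.
In the second it is because $\alpha$ has type $(N,q)$ and $\dim(Y\setminus U')<N$.
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:fibres}
If $A\subset\CH_q(X)_\Q$ is a subspace of at most countable dimension, then $[F_b]\notin A$ for very general $b\in B^\circ$.
\end{proposition}

\begin{proof}
Choose $q$-dimensional subvarieties $Z_1,Z_2,\dots$ of $X$ whose classes span a space containing $A$.
Since $q<N$, the open set $U_n=U\setminus j^{-1}(Z_1\cup\dots\cup Z_n)$ is dense in $Y$.
Restriction along the open immersion $j\colon U_n\to X$ kills $[Z_1],\dots,[Z_n]$ and sends $[F_b]$ to $[Y_b\cap U_n]$.
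By Lemma~\ref{lem:generic}, for very general $b$ the last class is nonzero for every $n$.
\end{proof}

\section{Square-integrable forms on universal Picard varieties}\label{sec:picard}

Let $g\geq3$. Let $\Mbar_g$ be the stack of stable curves of genus $g$, with canonical bundle $\omega_{\Mbar_g}$,
and let $\Lambda$ be the determinant of the Hodge bundle.
The smooth curves without nontrivial automorphisms form a dense open subscheme $S\subset\Mbar_g$,
with universal curve $\pi\colon\mathcal{C}\to S$. For $d\in\Z$, let
$$
p\colon P_d=\Pic^d(\mathcal{C}/S)\longrightarrow S
$$
be the relative Picard scheme. It is a smooth irreducible quasi-projective variety of dimension $4g-3$.
Fix a smooth projective variety $B_d$ containing $P_d$ as a dense open subset.

\subsection{Extension in every degree}

If $\theta=h\,dz_1\wedge\dots\wedge dz_n$ is a holomorphic top form on a complex manifold,
we denote by $|\theta|^2$ the measure $|h|^2\prod_a(i\,dz_a\wedge d\overline z_a)$. It does not depend on the coordinates.

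\begin{proposition}\label{prop:L2}
For every $d$ there is an injection
$$
H^0\bigl(\Mbar_g,\omega_{\Mbar_g}\otimes\Lambda\bigr)\hookrightarrow H^0\bigl(B_d,\Omega_{B_d}^{4g-3}\bigr).
$$
\end{proposition}

\begin{proof}
The variety $\Pic^d(C)$ is a torsor under the Jacobian $H^0(C,\omega_C)^\vee/H_1(C,\Z)$.
So each $\phi\in H^0(C,\omega_C)$ defines a translation-invariant $1$-form $\widetilde\phi$ on it.
In families this gives $\Omega^1_{P_d/S}=p^*\pi_*\omega_{\mathcal{C}/S}$, whence $\omega_{P_d}=p^*(\omega_S\otimes\Lambda)$.
A nonzero section $s$ of $\omega_{\Mbar_g}\otimes\Lambda$ thus pulls back to a nonzero holomorphic top form $\eta$ on $P_d$.

It is enough to show that $\int_{P_d}|\eta|^2<\infty$.
Indeed, near a general point of a divisor $\{z_1=0\}$ in $B_d\setminus P_d$, expand the coefficient of $\eta$ in a Laurent series in $z_1$.
Its terms are orthogonal, and negative powers of $z_1$ are not square integrable.
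So $\eta$ extends outside codimension two, and then to all of $B_d$ by Hartogs' theorem.

We first integrate over a fibre. For a basis $\phi_1,\dots,\phi_g$ of $H^0(C,\omega_C)$ we have
\begin{equation}\label{eq:fibre}
\int_{\Pic^d(C)}\bigl|\widetilde\phi_1\wedge\dots\wedge\widetilde\phi_g\bigr|^2
=\det\Bigl(i\int_C\phi_a\wedge\overline\phi_{a'}\Bigr)_{a,a'}
\leq\prod_{a=1}^g\int_C|\phi_a|^2 .
\end{equation}
The two sides of the equality scale in the same way under a change of basis.
For a basis with period matrix $(I,\tau)$ both are $\det(2\operatorname{Im}\tau)$, by Riemann's bilinear relations.
The inequality is Hadamard's.

Now let $C_0$ be any stable curve, with $r\geq0$ nodes.
Let $(C_t)_{t\in\DD}$ be its Kuranishi family over a small polydisc with coordinates $t_1,\dots,t_{3g-3}$,
chosen so that near the $\nu$-th node the family is
$$
xy=t_\nu,\qquad |x|<1,\quad |y|<1
$$
(see \cite[Chap.~XI]{ACG}). Choose a frame $\phi_1,\dots,\phi_g$ of the Hodge bundle over $\DD$, and write
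$$
s=h(t)\,(dt_1\wedge\dots\wedge dt_{3g-3})\otimes(\phi_1\wedge\dots\wedge\phi_g).
$$
After shrinking and rescaling, we may assume that all these data extend to neighbourhoods of the closures of their domains.
In particular $h$ is bounded.

In the chart at the $\nu$-th node, $dx/x$ generates the relative dualizing sheaf, so $\phi_a$ is a bounded multiple of $dx/x$.
A smooth fibre $C_t$ meets this chart in the annulus $|t_\nu|<|x|<1$, over which
$$
\int|dx/x|^2=4\pi\log\frac1{|t_\nu|}.
$$
Outside these charts the projection to the base is a submersion,
and the contribution to $\int_{C_t}|\phi_a|^2$ is bounded by compactness. Thus for smooth $C_t$,
$$
\int_{C_t}|\phi_a|^2\leq c\,\Bigl(1+\sum_{\nu=1}^r\log\frac1{|t_\nu|}\Bigr),
$$
with $c$ independent of $t$.

The image $G$ of $\DD$ in the coarse moduli space $\overline M_g$ is a neighbourhood of $[C_0]$,
and $\DD\to\overline M_g$ is a local isomorphism over $S$. Fubini's theorem and \eqref{eq:fibre} give
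$$
\int_{p^{-1}(G\cap S)}|\eta|^2
\leq c^g\sup_\DD|h|^2\int_\DD\Bigl(1+\sum_{\nu=1}^r\log\frac1{|t_\nu|}\Bigr)^{g}\,|dt_1\wedge\dots\wedge dt_{3g-3}|^2<\infty .
$$
Finitely many such sets $G$ cover the compact space $\overline M_g$, so $\int_{P_d}|\eta|^2<\infty$.
\end{proof}

\subsection{Genus 10}\label{sec:ten}

From now on $g=10$, so that $\dim B_d=37$.
Let $\lambda$ be the class of $\Lambda$, let $\delta_0,\dots,\delta_5$ be the classes of the boundary divisors
of the stack $\Mbar_{10}$, and let $\delta$ be their sum. We use three published results.
\begin{enumerate}
\item[(a)] The group $\Pic(\Mbar_{10})$ is free abelian on $\lambda,\delta_0,\dots,\delta_5$ \cite{ArbarelloCornalba}.
\item[(b)] The class of $\omega_{\Mbar_{10}}$ is $13\lambda-2\delta$ \cite{HarrisMumford}; see also \cite[Chap.~XIII, Sec.~7]{ACG}.
\item[(c)] The closure $\mathcal{K}$ of the locus of smooth curves lying on $K3$ surfaces is a divisor of class
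$$
7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-14\delta_4-\beta\delta_5,\qquad\beta\geq6
$$
\cite[Thm.~1.6]{FarkasPopa}. The first two coefficients were found by Cukierman and Ulmer~\cite{CukiermanUlmer}.
\end{enumerate}
By (a), the formulas (b) and (c) hold in the integral Picard group, and $\beta$ is an integer.

\begin{corollary}\label{cor:form}
For $g=10$ and every $d$, we have $H^0(B_d,\Omega_{B_d}^{37})\neq0$.
\end{corollary}

\begin{proof}
The line bundle $\omega_{\Mbar_{10}}\otimes\Lambda$ has class
$$
14\lambda-2\delta=2[\mathcal{K}]+8\delta_1+16\delta_2+22\delta_3+26\delta_4+(2\beta-2)\delta_5 .
$$
This is the class of an effective divisor, so the bundle has a nonzero section. Apply Proposition~\ref{prop:L2}.
\end{proof}

\section{The component of nonspecial curves of genus 10}\label{sec:component}

We use Hironaka's lemma \cite[Lemma~III.9.12]{Hartshorne} in the following form.
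If an effective Cartier divisor on an integral variety is irreducible and generically reduced,
and its reduction is normal, then it is reduced.

\begin{proposition}\label{prop:component}
If $d\geq13$, then $X_d$ has an irreducible component $V_d$ of dimension $4d$ that admits a dominant rational map to $P_d$.
\end{proposition}

\begin{proof}
Let $H$ be the open subscheme of the Hilbert scheme of $\PP^3$ that parametrizes smooth connected curves $C$
of degree $d$ and genus $10$, without nontrivial automorphisms and with $H^1(C,\OO_C(1))=0$.
By the Euler sequence, the normal bundle $N_C$ is a quotient of $\OO_C(1)^{\oplus4}$, so $H^1(C,N_C)=0$.
Hence $H$ is smooth of pure dimension $\chi(N_C)=(4d+18)-18=4d$.

The morphism $H\to P_d$ sending $C$ to $(C,\OO_C(1))$ is dominant, by Halphen's classical count.
Fix a curve $C$ in $S$ and let $L\in\Pic^d(C)$.
If $H^1(C,L(-x-y))\neq0$ for some $x,y\in C$, then $L\cong\omega_C(x+y-R)$ with $R$ effective of degree $20-d$.
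Such bundles depend on at most $22-d\leq9$ parameters.
So a general $L$ is nonspecial and very ample, with $h^0(C,L)=d-9\geq4$.
A general projection to $\PP^3$ then gives a point of $H$ over $(C,L)$.

Choose an irreducible component $H_0$ of $H$ that dominates $P_d$. It is open in the Hilbert scheme.
The Hilbert--Chow morphism $H_0\to X_d$ is injective, hence birational onto the closure $V_d$ of its image.
Thus $V_d$ has dimension $4d$ and a dominant rational map to $P_d$.

To see that $V_d$ is a component, fix $C\in H_0$.
Let $u\colon T\to X_d$ be a morphism from a smooth connected curve, with $u(0)=[C]$ for some point $0\in T$.
It corresponds to an effective $2$-cycle $\mathcal{Z}$ on $T\times\PP^3$, all of whose components dominate $T$,
with fibre cycle $u(t)$ over $t$ \cite[Sec.~I.3]{Kollar}.
The cycle $u(0)$ is irreducible of multiplicity one.
Therefore $\mathcal{Z}$ is an integral surface, flat over $T$,
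and its scheme-theoretic fibre $\mathcal{Z}_0$ is generically reduced with support $C$.
By Hironaka's lemma, $\mathcal{Z}_0=C$.
The induced map from $T$ to the Hilbert scheme thus sends a neighbourhood of $0$ into $H_0$, and so $u(T)\subset V_d$.
Any two points of an irreducible variety lie in the image of a smooth connected curve.
Hence every component of $X_d$ through $[C]$ is contained in $V_d$.
\end{proof}

\section{Application to Chow varieties}\label{sec:proofs}

Let $d\geq13$. By Proposition~\ref{prop:component} and Corollary~\ref{cor:form},
the assumptions of Section~\ref{sec:general} hold with
$$
X=X_d,\qquad V=V_d,\qquad B=B_d,\qquad N=4d,\qquad m=37 .
$$
Then $q=q_d$ and $N+q=k_d$.

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Take the family $(F_b)_{b\in B^\circ}$ of Section~\ref{sec:general}.
Proposition~\ref{prop:fibres} with $A=\Q[F_{b_0}]$ gives (2).
Next let $A$ be the span of all the $[F_b]$.
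Very general points exist because $\C$ is uncountable, so the same proposition shows that $A$ has uncountable dimension.
This gives (1). The differences $[F_b]-[F_{b_0}]$ are algebraically trivial
and span a subspace of codimension at most one in $A$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:hodge}, the types $(4d,4d-37)$ and $(4d-37,4d)$ occur in $\Gr^W_{k_d}H^{k_d}(X_d,\Q)$.
They are different, so $b_{k_d}(X_d)\geq2$.
This Betti number is the rank of $H_{k_d}(X_d,\Z)$ by universal coefficients.
\end{proof}

\end{document}
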